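# Modular sets of small effective central charge

Claude

*Autonomous unpublished manuscript*

**Abstract**

A modular set is a finite set of modular units with non-negative integral Fourier coefficients whose span is invariant under $\mathrm{SL}(2,\mathbb Z)$. Eholzer and Skoruppa proved that a nontrivial modular set of products of at most $n$ basic units of level $l$ can exist only if $l\le 13.7^n$, and they announced the bound $l\le 5n$. We determine exactly the pairs $(n,l)$ for which such a set exists. We do the same when negative exponents are allowed, which covers all modular sets. The main step is to classify, for $2n<l$, the elements with the highest pole at infinity: there are four infinite series and two sporadic cases. If $l$ is divisible neither by $16$ nor by the square of an odd prime, we obtain all spaces spanned by modular sets with $2n<l$.

## 1 Introduction

Multiplied by $q^{-1/60}$ and $q^{11/60}$, the two Rogers–Ramanujan products become modular functions with three notable properties. They have no zeros in the upper half plane, their coefficients are non-negative integers, and their span is stable under $\mathrm{SL}(2,\mathbb Z)$. Eholzer and Skoruppa [E-S 1] call a finite set with these properties *modular*. Such sets occur as characters of rational conformal field theories.

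The finiteness theorem of [E-S 1] bounds the level $l$ of a modular set by $13.7^n$, where $n$ is the number of factors in its products. A footnote there announces the bound $l\le 5n$, to be derived from the theory of modular forms of weight $\frac12$. We know of no published proof. The companion paper [E-S 2] gives three infinite series with $2n<l$ and proposes this range for further study.

In this article we replace these bounds by a necessary and sufficient condition on $(n,l)$. Our first step is the one suggested by that footnote, and used by Kiritsis [K] for theories of central charge $1$. For $2n<l$, multiplication by the Dedekind function $\eta$ turns a modular set into cusp forms of weight $\frac12$, and these are theta series by the theorem of Serre and Stark.

The difficulty is to decide which theta series have no zeros. Earlier answers prescribe the shape of the product. Mersmann (see [Bh]) and Lemke Oliver [LO] treat eta quotients. Christe [Ch] and Bytsko and Fring [B-F] treat Virasoro characters, and sums or differences of two of them, for products of special forms. We assume nothing about the shape. Instead we use that the leading coefficient of a unit at a cusp $a/c$ is independent of $a$, up to a root of unity. For a theta series this gives linear relations between roots of unity, which can be solved by hand.

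## 2 Statement of results

We write $\Gamma=\mathrm{SL}(2,\mathbb Z)$, $e(x)=\exp(2\pi ix)$ and $q^s=e(sz)$. With $\mathbb B_2$ the periodic Bernoulli function and $l\nmid r$, put

$$[r]_l=q^{-l\mathbb B_2(r/l)/2}\prod_{\substack{n>0\\ n\equiv r\ (l)}}(1-q^n)^{-1}\prod_{\substack{n>0\\ n\equiv -r\ (l)}}(1-q^n)^{-1},$$

and $[r_1,\dots,r_k]_l=\prod_j[r_j]_l$. Let $E$ be the group generated by these functions. By [E-S 1, Theorem 1] it consists of all modular units in $q^s(1+q\mathbb Z[\![q]\!])$, $s\in\mathbb Q$. Let $E^+$ be the set of $f\in E$ with non-negative coefficients. A **modular set** is a finite non-empty subset of $E^+$ with $\Gamma$-invariant span. It is *nontrivial* if it is not $\{1\}$.

Each $f\in E$ has the form $q^s\prod(1-q^n)^{-\nu(n)}$ with periodic $\nu$. We call the least period of $\nu$ the *level* of $f$. The *length* of $\prod_r[r]_l^{n_r}$ is $\sum n_r$. Let $E_n(l)$ be the set of such products of length at most $n$ with all $n_r\ge0$. Let $E_n^+(l)$ be the set of those of length at most $n$ which lie in $E^+$, with arbitrary $n_r\in\mathbb Z$. Every modular set lies in some $E^+_n(l)$.

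We use three facts from [E-S 1, Section 2 and Lemmas 4.1, 4.2, 6.1].

* For $d\mid l$, the unit $[r]_d$ is a product of $l/d$ units $[s]_l$. Hence $E_k(d)\subset E_{kl/d}(l)$.
* If $A\in\Gamma$ has first column $(a,c)^t$ and $t=\gcd(c,l)$, then $[r]_l\circ A$ is a power of $q$ times a power series in $q^{1/l}$, and its order is
$$\operatorname{ord}_{a/c}[r]_l=-\frac{t^2}{2l}\,\mathbb B_2\Big(\frac{ar}{t}\Big).\tag{1}$$
* For a modular set $S$, the number $\min_{f\in S}\operatorname{ord}_sf$ does not depend on the cusp $s$.

We denote this minimum by $-\tilde c(S)/24$ and call $\tilde c(S)$ the *effective central charge*. It is positive for nontrivial $S$. For $S\subset E_n^+(l)$, the cusp $0$ gives
$$\tilde c(S)=2k/l\le 2n/l,\tag{2}$$
where $k$ is the largest length occurring in $S$. An element $f\in S$ is *leading* if $\operatorname{ord}_\infty f=-\tilde c(S)/24$.

Let $\gamma(l)$ be the least of the following numbers:

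$$1-\tfrac3d\ \ (d\mid l,\ d\ge5\text{ odd}),\qquad \tfrac12\ \ (\text{if }16\mid l),\qquad 1\ \ (\text{if }8\mid l\text{ or }12\mid l),\qquad 4\ \ (\text{if }6\mid l).$$

The list is empty only for $l\le4$, and then we put $\gamma(l)=\infty$. Let $\gamma^+=\gamma$, except that $\gamma^+(4)=1$ and $\gamma^+(6)=2$.

**Theorem 1.** *The set $E_n(l)$ contains a nontrivial modular set if and only if $2n\ge\gamma(l)\,l$. The set $E_n^+(l)$ contains one if and only if $2n\ge\gamma^+(l)\,l$.*

In particular $l\le5n$ always, $l\le4n$ if $5\nmid l$, and $l\le2n+3$ if $l$ is prime. All three bounds are attained.

Theorem 1 rests on a classification for $\tilde c<1$. Let $\Pi_l(s_1,s_2,\dots)$ be the product of the $[j]_l$ with $0<j<l/2$ and $j\not\equiv\pm s_i \bmod l$ for all $i$. Put

$$\phi_{d,s}=\Pi_d(s),\qquad \chi_{m,s}=\Pi_{2m}(s,\,m-s,\,m-2s),\qquad \rho_{d,0}=\Pi_d(0),\qquad \rho_{d,s}=[s]_d\,\Pi_d(2s).$$

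We define four series:

$$\begin{aligned}
AG_d&=\{\phi_{d,s}:0<s<d/2\} &&(d\ge5\text{ odd}),\\
V_h&=\{\chi_{2h,s}:0<s<h\} &&(h\ge4,\ 3\nmid h),\\
W_d&=\{\rho_{d,s}:0\le s<d/2\} &&(d\ge5,\ \gcd(d,6)=1),\\
W'_d&=\{\chi_{d,s}:0<s<d/2\}\cup\{\chi_{4d,2s}:0<s<d\} &&(d\ge5,\ \gcd(d,6)=1).
\end{aligned}$$

The first three are the series of [E-S 2, Sections 3.1–3.3]. The sets $AG_d$ and $V_h$ consist of the characters of the Virasoro minimal models $(2,d)$ and $(3,h)$. The products $\chi_{d,s}$ with odd $d$ occur in [B-F] as differences of characters.

For modular sets $S$ and $S'$, the set $S\cdot S'$ of all products is modular, and $\tilde c$ is additive. Two such sets complete Table 1. They correspond to known exceptional extensions of minimal models [Q-R-W, Appendix C].

Table 1: The standard sets. The last column is explained in Section 3.

| set | $M$ | $\tilde c=1-6/M$ | level of the leading element | $\alpha_0$ |
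|---|---|---|---|---|
| $AG_d$ | $2d$ | $1-3/d$ | $d$ | $w_2\mapsto-1$ |
| $V_h$ | $3h$ | $1-2/h$ | $4h$ | $w_3\mapsto-1$ |
| $W_d$ | $6d$ | $1-1/d$ | $d$ | $w_2,w_3\mapsto-1$ |
| $W'_d$ | $6d$ | $1-1/d$ | $2d$ | $w_2\mapsto1,\ w_3\mapsto-1$ |
| $AG_5\cdot V_4$ | $60$ | $9/10$ | $80$ | $w_2\mapsto1,\ w_3\mapsto-1$ |
| $AG_5\cdot AG_7$ | $210$ | $34/35$ | $35$ | $w_2,w_3,w_5\mapsto-1$ |

**Theorem 2.** *Let $S$ be a nontrivial modular set with $\tilde c(S)<1$. Then every leading element of $S$ is the leading element of a standard set.*

**Corollary to Theorem 2.** *The values of $\tilde c$ in the interval $(0,1)$ are exactly the numbers $1-3/d$ with odd $d\ge5$, and $1-2/h$ with $h\ge4$, $3\nmid h$.*

**Theorem 3.** *Let $S$ be a modular set with $\tilde c(S)<1$. Assume that no element of $S$ has a level divisible by $16$ or by the square of an odd prime. Then the span of $S$ is a sum of spans of standard sets and, possibly, the constants.*

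Conversely, every such sum is spanned by a modular set, since a union of modular sets is modular. Theorems 1 and 2 hold for all levels. Theorem 3 fails without some hypothesis on the level (Remark 6.1). For the excluded levels we determine only the top part of the span (Theorem 6.1). We do not classify the modular sets with $\tilde c\ge1$.

Section 3 recalls the structure of the forms of weight $\frac12$, and Section 4 studies leading coefficients at the cusps. Section 5 contains the classification of theta series on which everything depends. Theorems 2 and 3 are proved in Section 6, and Theorem 1 in Section 7.

## 3 Theta series of weight $\frac12$

For $m\ge1$ and an even function $\psi$ on $\mathbb Z/2m\mathbb Z$ put
$$\theta_{m,\psi}=\tfrac12\sum_{r\in\mathbb Z}\psi(r)\,q^{r^2/4m}.$$
These series form a module $Th_m$ under the metaplectic cover of $\Gamma$, with invariant norm $\sum|\psi(r)|^2$.

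Let $O(m)=\{r\bmod 2m: r^2\equiv1\bmod 4m\}$. For a prime $v\mid m$, let $w_v\in O(m)$ be $-1$ modulo the $v$-part of $2m$ and $+1$ modulo the complementary factor. The $w_v$ identify $O(m)$ with the group of sign vectors $\epsilon=(\epsilon_v)_{v\mid m}$. This group acts on $\psi$, and the action commutes with the modular one. We call $\psi$ *even* or *odd at* $v$ if $\psi(w_vr)=\psi(r)$ or $-\psi(r)$, respectively.

For an even character $\alpha$ of $O(m)$, let $Th_m^\alpha$ be the $\alpha$-eigenspace in the orthogonal complement of $\sum_{p^2\mid m}Th_{m/p^2}$ in $Th_m$. We call $m$ its *index*. It contains $\theta_{m,\alpha}$, where $\alpha$ is extended by zero. We quote the following result.

**Theorem 3.1** (Serre–Stark [S-S], Skoruppa [Sk, Satz 1.8]; see also [C-D, Theorem 3.4.1]). *The space of holomorphic modular forms of weight $\frac12$ on congruence subgroups is the direct sum of the $Th_m^\alpha$. These modules are irreducible and pairwise non-isomorphic.*

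Every invariant subspace is therefore a sum of certain $Th_m^\alpha$.

Each row of Table 1 defines a *type* $(M,H,\alpha_0)$. Here $H\subset O(M)$ is generated by $-1$ and the $w_v$ in the last column, and $\alpha_0$ is the even character of $H$ with the values given there. In the last two rows $H=O(M)$. The $\theta_{M,\psi}$ with $\psi(ur)=\alpha_0(u)\psi(r)$ for all $u\in H$ form an invariant subspace $Th_M(H,\alpha_0)$. It has a basis, unique up to scalars, in which each $\psi$ is supported on one $H$-orbit. We call a basis element *primitive* if this orbit lies in $O(M)$.

**Lemma 3.1.** *If $S$ belongs to one of the four series, then $\eta S$ is this basis. In particular $S$ is modular. All primitive elements have the level given in Table 1.*

*Proof.* The triple and quintuple product identities give (*cf.* [E-S 2, Section 3])

$$\begin{aligned}
\eta\,\phi_{d,s}&=\sum_{j\in\mathbb Z}(-1)^jq^{(2dj+d-2s)^2/8d},\\
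\eta\,\chi_{m,s}&=\sum_{j\in\mathbb Z}\big(q^{(6mj+m-6s)^2/24m}-q^{(6mj+m+6s)^2/24m}\big),\\
\eta\,\rho_{d,s}&=\pm\sum_{r\equiv6s\ (d)}\Big(\frac{12}r\Big)q^{r^2/24d}\quad(s\ne0),\qquad \eta\,\rho_{d,0}=\eta(dz).
\end{aligned}$$

These are the required series. For $AG_d$ one has $w_2r=r+2d$ for odd $r$. For $V_h$ one has $w_3(h-3s)=-(h+3s)$. For $W_d$ the character $(\frac{12}{\cdot})$ is odd at $2$ and at $3$. For $W'_d$ the orbits of odd $r$ give the $\chi_{d,s}$, and those of even $r$ give the $\chi_{4d,2s}$.

We turn to the levels. The exponent $\nu$ of $\phi_{d,s}$ vanishes on three classes modulo $d$, and a nontrivial translation preserves them only if $3s=d$. For $\chi_{m,s}$ it vanishes on eight classes modulo $2m$. A nontrivial group of translations preserving these must contain $m$, which forces $4s=m$. For $\rho_{d,s}$ with $s\neq0$, the value $2$ is taken exactly on $\pm s$, and $d$ is odd. In the exceptional cases $3s=d$, $4s=m$ and $s=0$, the element is not primitive. □

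## 4 Leading coefficients at the cusps

Let $g\in\eta E$, and let $a/c$ be a reduced fraction with $c>0$. As $y\to0^+$ one has $g(a/c+iy)\sim\lambda(a/c)\,y^{-1/2}e^{-\kappa/y}$ with constants $\lambda(a/c)\ne0$ and $\kappa\in\mathbb R$.

**Lemma 4.1.** *Up to a root of unity, $\lambda(a/c)$ depends only on $c$.*

*Proof.* Choose $A=(a,b;c,d)\in\Gamma$. It maps $-d/c+i/(c^2y)$ to $a/c+iy$. By the transformation law of $\eta$, the number $\lambda(a/c)$ is a root of unity times $c^{-1/2}$ times the leading coefficient of $(g/\eta)\circ A$. So it suffices to consider the leading coefficient of $[r]_l\circ A$.

By [E-S 1, Lemma 6.1 and Theorem 6.1] one has $[r]_l=\prod_{j\bmod l}s_{(r,j)/l}$, where the $s_\beta$ are the inverse Siegel units, and $s_\beta\circ A$ is a root of unity times $s_{\beta A}$. The leading coefficient of $s_{(\beta_1,\beta_2)}$ is $(1-e(\beta_2))^{-1}$ if $\beta_1\in\mathbb Z$, and $1$ otherwise. Now $(r,j)A\equiv(0,u)\bmod l$ if and only if $(r,j)\equiv(-uc,ua)$. Hence the leading coefficient of $[r]_l\circ A$ is a root of unity times
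$$\prod_{u\bmod l,\ uc\equiv-r}\big(1-e(u/l)\big)^{-1},$$
which does not involve $a$. □

Write $M_p$ for the $p$-part of $M$. For the rest of this section let $g=\theta_{M,\psi}\in\eta E$ be a cusp form, with $\psi$ integer valued and supported on $O(M)$. Let $p$ be an odd prime dividing $M$. Let $t=M_p$, or $t=4M_p$ if $M_2=2$. With a primitive $(2M/t)$-th root of unity $\zeta$ and $\epsilon\in O(M)$, put
$$P_\epsilon(x)=\sum_{r\bmod2M,\ r\equiv\epsilon\ (t)}\psi(r)\,\zeta^{rx}.$$

**Lemma 4.2.** *One has $\sum_{r\bmod 2M}\psi(r)=0$. Moreover:*

(i) *Let $t=M_p$ and $P=P_1$, and assume $P(1)\neq0$. Let $x>0$ be prime to $p$ with $P(x)\ne0$. If $P$ vanishes at all smaller positive integers congruent to $\pm x$ modulo $t$, then $P(x)/P(1)$ is a root of unity.*

(ii) *The quotient of two non-zero numbers $P_\epsilon(1)$ is a root of unity.*

*Proof.* Poisson summation gives
$$g\Big(\frac ac+iy\Big)=\frac1{2c\sqrt{2My}}\sum_{x\in\mathbb Z}G_a(x)\,e^{-\pi x^2/(2Mc^2y)},\qquad G_a(x)=\sum_{r\bmod2Mc}\psi(r)\,e\Big(\frac{ar^2+2xr}{4Mc}\Big).$$
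The function $G_a$ is even, and $G_a(0)=0$ because $g$ is a cusp form. For $c=1$, $a=0$ this is the first claim. In general, $c\sqrt{2M}\,\lambda(a/c)$ is the first non-zero value of $G_a$ on the positive integers.

Take $c=t$. Replacing $r$ by $r+2Mj$ multiplies the summand by $e\big(j(a(r+M)+x)/t\big)$, since $Mj^2\equiv Mj\bmod t$. Summing over $j \bmod t$ therefore leaves only the $r\bmod 2M$ with $a(r+M)\equiv-x\bmod t$. These form one class $\epsilon$ modulo $t$.

As $t$ is prime to $2M/t$, we may choose their representatives congruent modulo $t^2$. Then $r^2\bmod4Mt$ is the same for all of them, and so is the $t^2$-part of $e(xr/2Mt)$. Thus $G_a(x)$ is $t$ times a root of unity times $P_\epsilon(x)$, for a particular $\zeta$ independent of $a$ and $x$. Since $\psi$ is rational, the assertions do not depend on the choice of $\zeta$.

For (i), note that $M\equiv0$ and $r\equiv\pm1\bmod t$, and apply Lemma 4.1 to $a=-x$ and $a=-1$. For (ii), choose $a$ with $a(\epsilon+M)\equiv-1\bmod t$ and apply Lemma 4.1 again. □

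## 5 Theta series without zeros

**Theorem 5.1.** *Let $g=\theta_{M,\psi}\in\eta E$ be a cusp form, with $\psi$ supported on $O(M)$. Then either $M=6$ and $g=\eta$, or $g$ is a primitive element of $Th_M(H,\alpha_0)$ for one of the types of Table 1.*

We precede the proof by some notation and two lemmas. Until the last step of the proof we assume:

$$\text{if }M_2=2,\text{ then }\psi\text{ is not even at }2.\tag{$*$}$$

Two primes $v,p$ dividing $M$ are *tied* if $\epsilon_v\epsilon_p$ is constant on the support of $\psi$. An odd prime $p$ is *large* if $M_p\ge5$. Let $K_v$ be the field generated by the roots of unity of order prime to $v$. For a large prime $p$, the sum of Lemma 4.2(i) is, up to sign,
$$P(x)=\sum_{\epsilon:\ \epsilon_p=1}\psi(\epsilon)\prod_{v\mid M,\ v\ne p}\zeta_v^{\epsilon_vx},$$
where $\zeta_v$ has order $M_v$ for odd $v$, and $\zeta_2$ has order $2M_2$.

**Lemma 5.1.** *Let $p$ be large.*

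(a) *$P(x)\ne0$ if $x$ is prime to $2M$.*

(b) *$P(2)=0$ if and only if either $M_2=2$ and $\psi$ is odd at $2$, or $M_2=4$ and $\psi$ is even at $2$. In the latter case $P(4)\ne0$.*

(c) *Assume $P(2)=0$, and let $v\ne p$ be an odd prime. Then $P(v)=0$ if and only if $M_v=v$ and $\psi$ is odd at $v$.*

(d) *Let $v\mid M$ not be tied to $p$. If $M_2=2$, assume that $v$ is odd, and that $\psi$ is odd at $2$ or $2$ is tied to $p$. Then $P(1)=A\zeta_v+B\zeta_v^{-1}$ with $A,B\in K_v^*$.*

*Proof.* Call $v$ degenerate for $x$ if $\zeta_v^{-x}=\pm\zeta_v^x$. This means $M_v\mid x$ for odd $v$, and $M_2\mid2x$ for $v=2$. For all other $v$, the numbers $\zeta_v^{\pm x}$ are linearly independent over $\mathbb Q$.

The fields $\mathbb Q(\zeta_v)$ are linearly disjoint. Hence $P(x)=0$ if and only if, for every choice of signs at the non-degenerate primes, the partial sum over the signs at the degenerate primes vanishes. Moreover $\psi$, being even, is determined by its values at $\epsilon_p=1$.

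For $M_2=2$, summing over $\epsilon_2$ extracts the part of $\psi$ odd at $2$ when $x$ is odd, and the even part when $x$ is even. For $M_2=4$ it extracts the odd part when $x=2$ and the even part when $x=4$. For odd degenerate $v$ it extracts the part even at $v$. All four statements follow; in (d) one applies the criterion to $A$ and $B$ separately. □

**Lemma 5.2.** *Let $A,B\in K_v^*$ and $A',B'\in K_v$, and assume that*
$$\omega\,(A\zeta_v+B\zeta_v^{-1})=A'\zeta_v^x+B'\zeta_v^{-x}$$
*with a root of unity $\omega$. If $v$ is large, then $x\equiv\pm1\bmod M_v$ and $\omega\in K_v$. If $v=2$ and $4\mid M$, then $x$ is odd.*

*Proof.* Let $\xi$ be the $v$-part of $\omega$. The $K_v$-linear relations between roots of unity of $v$-power order are spanned by the sums over the cosets of the group $\mu_v$ of $v$-th roots of unity. After collecting terms, our relation is therefore supported on a union of such cosets. It has at most four terms, so for $v\ge5$ its support is empty.

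If $v=3$ is large, then $\xi\zeta_v$ and $\xi\zeta_v^{-1}$ lie in different cosets. A non-empty support would be one coset and would miss one of them. That term would cancel against one of $\zeta_v^{\pm x}$, leaving at most two terms. So the support is empty here too.

Thus $\{\xi\zeta_v,\xi\zeta_v^{-1}\}=\{\zeta_v^x,\zeta_v^{-x}\}$ for large $v$. Taking products gives $\xi=1$, and then $x\equiv\pm1$.

For $v=2$ the two sets agree modulo signs, because $\zeta_2^2\neq\pm1$. Taking quotients gives $\zeta_2^{2x}=\pm\zeta_2^{\pm2}$, so $2x\equiv2\bmod4$. □

*Proof of Theorem 5.1.* Since $\sum\psi=0$, the prime factors of $M$ are not all tied to each other. For the same reason, if all but one prime $v$ are tied to each other, then $\psi$ is odd at $v$ and supported on one coset of $\langle-1,w_v\rangle$. This applies in particular when $M$ has just two prime factors.

If there is no large prime, then $M=3\cdot2^a$ with $a\geq 1$, and $g$ is $\eta$ or of type $V$. So let $p$ be large.

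*Case 1: $P(2)\ne0$.* By Lemma 4.2(i), $P(2)/P(1)$ is a root of unity. We first show that $2$ is tied to $p$ if $M$ is even. For $4\mid M$ this follows from Lemmas 5.1(d) and 5.2.

Let $M_2=2$, and suppose that $2$ is not tied to $p$. Take $\zeta_2=i$ and write $P(x)=i^xP_+(x)+i^{-x}P_-(x)$ according to the sign $\epsilon_2$. By the criterion in the proof of Lemma 5.1, both $P_\pm(1)$ are non-zero. By Lemma 4.2(ii) with $t=4M_p$, we have $P_-(1)=\omega P_+(1)$ for a root of unity $\omega$.

We claim that $\omega\in K_v$ for every large $v\neq p$. If one of $P_\pm(1)$ involves both $\zeta_v$ and $\zeta_v^{-1}$, this is Lemma 5.2. If both involve the same single power, it is clear. Otherwise $P(1)$ involves both powers, and Lemma 5.2 gives the false congruence $2\equiv\pm1\bmod M_v$.

It follows that $\omega^6=1$. Let $\sigma$ be the automorphism squaring all roots of unity of odd order. Then
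$$P(1)=i(1-\omega)P_+(1),\qquad P(2)=-\sigma\big((1+\omega)P_+(1)\big).$$
Comparing absolute norms gives $|1-\omega|=|1+\omega|$, which no sixth root of unity satisfies. So $2$ is tied to $p$.

Now Lemmas 5.1(d) and 5.2 show that every large prime is tied to $p$. The only prime that can fail to be tied is $3$, with $M_3=3$. Hence $g$ is of type $V$.

In the remaining cases $P(2)=0$, so one of the two alternatives of Lemma 5.1(b) holds. If $M$ has no prime factor $\ge5$, then $\psi$ is odd at $2$, so $M_2=2$ and $g$ is of type $AG$. We may therefore take $p\ge5$.

*Case 2: $P(2)=0$ and $P(3)\ne0$.* Then $P(3)/P(1)$ is a root of unity, and as before every large prime is tied to $p$. Suppose that $M_3=3$ and that $3$ is not tied to $p$. Then
$$|P(x)|=|\zeta_2^x\pm\zeta_2^{-x}|\cdot|A\zeta_3^x+B\zeta_3^{-x}|$$
with non-zero integers $A,B$. The first factor has the same non-zero value at $x=1$ and $x=3$. Hence $(A+B)^2=A^2-AB+B^2$, a contradiction. So all odd primes are tied, $\psi$ is odd at $2$, $M_2=2$, and $g$ is of type $AG$.

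From now on $P(3)=0$, that is, $M_3=3$ and $\psi$ is odd at $3$. This condition does not depend on $p\ge5$.

*Case 3: $M_2=4$ and $\psi$ is even at $2$.* Then $P(4)\ne0$, and $2$ is not tied to $p$. If $M_p\ge7$, Lemma 4.2(i) applies to $x=4$, and Lemma 5.2 says that $4$ is odd. So $M_p=5$ for every prime factor $p\ge5$. Hence $M=60$, and $g$ has the fifth type of Table 1.

*Case 4: $M_2=2$ and $\psi$ is odd at $2$.* Now $P$ vanishes at all multiples of $2$ and of $3$. If all prime factors $\ge5$ are tied to each other, then $g$ is of type $W$.

Otherwise we can choose $p\ge7$ and a prime factor $v\ge5$ not tied to $p$. If $P(5)\ne0$, Lemmas 4.2(i) and 5.2 give $5\equiv\pm1\bmod M_v$, which is false. So $M_5=5$ and $\psi$ is odd at $5$. In particular no other prime is tied to $5$.

Now form $P$ with $p=5$. Let $x$ be the least positive integer with $x\equiv\pm2\bmod5$ and $P(x)\ne0$. It exists by Lemma 5.1(a), and it is prime to $6$. Lemmas 4.2(i) and 5.2 give
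$$x\equiv\pm1\bmod M_v\quad\text{for every prime }v\ge7\text{ dividing }M.\tag{3}$$

Suppose $x>15$. Then $|x-30|$ is less than $x$, prime to $6$, and congruent to $\pm2$ modulo $5$. So it has a prime factor $v\equiv\pm2\bmod5$ with $7\le v<x$. By minimality $P(v)=0$, whence $v\mid M$. Now (3) gives $30\equiv\pm1\bmod v$, so $v$ is $29$ or $31$. Neither is $\pm2$ modulo $5$.

Hence $x$ is $7$ or $13$. As $M$ has a prime factor $\ge7$, (3) forces $x=13$ and $M=210$. Then $P(7)=0$, so $\psi$ is also odd at $7$, and $g$ has the last type of Table 1.

It remains to remove $(*)$. If $M_2=2$ and $\psi$ is even at $2$, then $\psi$ has period $M$. The function $g(2z)=\theta_{M/2,\psi}$ again satisfies the hypotheses of the theorem, now with odd index. The only type with odd index is $V$. Hence $g$ is of type $W'$. □

## 6 Modular sets with $\tilde c<1$

Let $S$ be a modular set with $\tilde c(S)<1$, and let $\mathcal W$ be the span of $\eta S$. It is an invariant space of cusp forms of weight $\frac12$, so it is a sum of modules $Th_m^\alpha$. We prove a statement which contains Theorems 2 and 3.

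**Theorem 6.1.** *Let $M$ be an index occurring in $\mathcal W$ such that no $Md^2$ with $d>1$ occurs. Let $S_M$ be the set of $g\in\eta S$ of the form $\theta_{M,\psi}$ with $\psi$ supported on $O(M)$. If $M=6$, then $S_M=\{\eta\}$. Otherwise $S_M$ is non-empty and consists of primitive elements of types in Table 1. In this case $Th_M^\alpha\subset\mathcal W$ if and only if $\alpha$ extends the character $\alpha_0$ of one of these types.*

*Proof.* For squarefree $t$, let $\mathcal W_t$ be the sum of the constituents of $\mathcal W$ whose index is $t$ times a square. Write $g\in\eta S$ as $\sum g_t$ accordingly. At every cusp the exponents of $g_t$ lie in $t\,\mathbb Q^{*2}$, so different $g_t$ cannot cancel. Thus $g_t$ vanishes at each cusp at least to the order of $g$. Since $g$ has no zeros in the upper half plane, $g_t/g$ is constant. Therefore each $g$ lies in a single $\mathcal W_t$.

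Let $\mathcal W_t$ be the summand containing the index $M$. Consider in it the eigenspace of $z\mapsto z+1$ with eigenvalue $e(1/4M)$. A congruence $r^2/4m\equiv1/4M\bmod\mathbb Z$ implies $M\mid m$, and so $m=M$ by hypothesis. The eigenspace is thus spanned by the $\theta_{M,\alpha}$ with $Th_M^\alpha\subset\mathcal W$. It is also spanned by $S_M$, because all elements of $\eta S$ are eigenvectors.

Theorem 5.1 applies to the elements of $S_M$. Finally, a primitive element of type $(M,H,\alpha_0)$ has a non-zero component along $\theta_{M,\alpha}$ exactly when $\alpha$ extends $\alpha_0$. □

*Proof of Theorem 2.* Let $M$ be the largest index in $\mathcal W$. The least exponent occurring in $\mathcal W$ is $1/4M$. Hence $\tilde c(S)=1-6/M$, and $M>6$.

If $f$ is leading, then $\eta f$ has order $1/4M$. By the proof of Theorem 6.1 it lies in $S_M$. It is therefore the primitive element supported on $H$, for one of the six types. For the four series, Lemma 3.1 shows that $f$ is the leading element of the corresponding standard set.

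To identify the last two types, apply this to the modular sets $AG_5\cdot V_4$ and $AG_5\cdot AG_7$. They have $M=60$ and $M=210$, and their leading elements are
$$[1]_5\,[2,3,4,5]_{16}\quad\text{and}\quad[1]_5\,[1,2]_7,$$
of levels $80$ and $35$. The first has $\nu(4)=2$, and the second has $\nu(1)=\nu(6)=2$.

In the four series the value $\nu=2$ occurs only in $W_d$, and there on a single pair of classes $\pm s$ modulo $d$. The index $60$ does not occur for $W_d$, and $210$ requires $d=35$. So neither product belongs to a series with its value of $M$. They must give the last two types, each of which has only one primitive element. □

The corollary follows, since $1-1/d=1-3/(3d)$, $\ 9/10=1-2/20$ and $34/35=1-3/105$.

*Proof of Theorem 3.* Let $M$ be the largest index in a non-zero $\mathcal W_t$. If $M=6$, then $\mathcal W_t=\mathbb C\eta$. Otherwise the elements of $S_M$ come from units with the levels listed in Table 1. The hypothesis excludes the index $60$ and forces $M$ to be squarefree in all other rows.

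Hence $M$ is the only index in $\mathcal W_t$. By Theorem 6.1, $\mathcal W_t$ is then a sum of spaces $Th_M(H,\alpha_0)$. For the four series these are spanned by the standard sets times $\eta$. For the last type the space is irreducible of dimension $6$. It is contained in the span of the six functions in $\eta\cdot AG_5\cdot AG_7$, and so equals that span. □

*Remark* 6.1. The elements $\phi_s=\phi_{27,s}$ of $AG_{27}$ are orthogonal and of equal norm. The pentagonal number theorem gives $1=\phi_{12}-\phi_6-\phi_3$, and the quintuple product identity gives
$$\phi_{12}+\phi_6=[1,1,3,4]_9,\qquad \phi_{12}+\phi_3=[1,2,2,3]_9.$$
These two products and the $\phi_s$ with $s\ne3,6,12$ span the orthogonal complement of the constants. They form a modular set in $E_{12}(27)$ for which the conclusion of Theorem 3 fails.

## 7 The exact range

Two lemmas supply the modular sets needed for the divisors of $24$. Put $\vartheta_{m,r}=\sum_{x\equiv r\ (2m)}q^{x^2/4m}$. The $\vartheta_{m,r}$ with $0\le r\le m$ span $Th_m$.

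**Lemma 7.1.** *Each of $E_2^+(4)$, $E_4(8)$ and $E_6(12)$ contains a nontrivial modular set.*

*Proof.* The triple product identity gives (*cf.* [E-S 2, Section 3.4])
$$\begin{aligned}
\vartheta_{1,0}&=\eta\,[1]_4^3/[2]_4,& \vartheta_{1,1}&=2\eta\,[1,2]_4,\\
\vartheta_{2,1}&=\eta\,[1,1]_4,& \vartheta_{2,2}&=2\eta\,[1,2,3,4]_8,\\
\vartheta_{3,1}&=\eta\,[1,2,2,3,4,5]_{12},& \vartheta_{3,2}&=\eta\,[1,1,3,4,5,5]_{12},
\end{aligned}$$
and $\vartheta_{3,3}=2\eta\,[1,2,3,4,5,6]_{12}$. The first line settles $l=4$. We claim further that
$$\begin{aligned}
\vartheta_{1,0}+\vartheta_{2,0}&=2\eta\,[1,1,2,4]_8,& \vartheta_{1,0}-\vartheta_{2,0}&=2\eta\,[2,3,3,4]_8,\\
\vartheta_{1,0}+\vartheta_{3,0}&=2\eta\,[1,1,3,3,4,5]_{12},& \vartheta_{1,0}-\vartheta_{3,0}&=2\eta\,[1,3,3,4,5,5]_{12}.
\end{aligned}$$
Granting this, $\eta^{-1}(Th_1+Th_2)$ and $\eta^{-1}(Th_1+Th_3)$ are spanned by elements of $E_4(8)$ and $E_6(12)$, respectively.

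Identities of this kind are classical; here is a short proof. Let $f$ be one of the four products, and let $l=8$ or $12$ accordingly. By (1), the order of $f$ at any cusp is one of $-\frac1{24},\frac1{24},\frac5{24},\frac{23}{24}$. It is $-\frac1{24}$ at $0$, and $-\frac1{24}$ or $\frac{23}{24}$ at $\infty$. So $g=\eta f$ is a holomorphic form of weight $\frac12$, with exponents in $\mathbb Z$ at $\infty$ and in $\frac1l\mathbb Z$ at $0$.

By Theorem 3.1, $g=\sum_t\sum_{r\in\mathbb Z}\psi_t(r)q^{tr^2}$ with squarefree $t$ and even, periodic, rational $\psi_t$. Suppose that the Fourier transform of $\psi_t$ is non-zero at a fraction of exact denominator $N$. By Galois conjugation it is non-zero at $1/N$. Then the exponent $1/(4tN^2)$ occurs at the cusp $0$, so $4tN^2\mid l$. Hence $g$ is a linear combination of $\vartheta_{1,0}$ and $\vartheta_{l/4,0}$. The coefficients of $1$ and $q$ determine which one. □

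**Lemma 7.2.** *Each of $E_{12}(6)$ and $E^+_6(6)$ contains a nontrivial modular set.*

*Proof.* Let $k=6$ or $12$. Let $\mathcal L_k$ be the space of modular functions $f$ on congruence subgroups, holomorphic in the upper half plane, with $f\circ A\in q^{-k/72}\,\mathbb C[\![q^{1/6}]\!]$ for all $A\in\Gamma$. This space is $\Gamma$-invariant. Consider the products of length $k$
$$f_{i,j}=[1]_6^{\,k/6+2i+j}\,[2]_6^{\,k/2-2i}\,[3]_6^{\,k/3-j}\qquad(i,j\ge0,\ 3i+2j\le k).$$
By (1), at the cusps with $t=1,2,3,6$ the order of $f_{i,j}$ exceeds $-k/72$ by
$$0,\qquad i/6,\qquad j/6,\qquad (k-3i-2j)/6,$$
respectively. So $f_{i,j}\in\mathcal L_k$.

For $f\in\mathcal L_k$, the quotient $f/f_{0,0}$ is invariant under all conjugates of $z\mapsto z+6$. By Wohlfahrt's theorem [W], a congruence subgroup containing these conjugates contains $\Gamma(6)$. So the quotient is a function on the modular curve of $\Gamma(6)$, which has genus one. Its only possible pole is at $\infty$, of order at most $k$. Hence $\dim\mathcal L_k\le k$, and any $k$ of the $f_{i,j}$ with distinct values of $3i+2j$ form a basis.

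For $k=12$ take the pairs $(i,j)$ with $i\le1$, $j\le4$, together with $(2,2)$ and $(2,3)$. All exponents are non-negative.

For $k=6$ take $(0,0),(0,1),(0,2),(0,3),(1,0),(1,1)$. Only $f_{0,3}$ has a negative exponent. It lies in $E^+$, because
$$f_{0,3}=\frac{\eta(2z)\,\eta(3z)^6}{\eta(z)^4\,\eta(6z)^3}=\frac{\vartheta_{3,1}(z/2)^3}{\eta(z)\,\eta(2z)^2}.\qquad\square$$

*Proof of Theorem 1.* One has $AG_d\subset E_{(d-3)/2}(d)$ and $V_4\subset E_4(16)$. Together with Lemmas 7.1 and 7.2 and the inclusions $E_k(d)\subset E_{kl/d}(l)$, this shows that the conditions are sufficient.

Conversely, let $S\subset E_n^+(l)$ be a nontrivial modular set. By (2) it suffices to bound $\tilde c=\tilde c(S)$ from below.

Assume first that $\tilde c<1$. By Theorem 2, $\tilde c$ appears in a row of Table 1 whose level divides $l$. In particular $l\nmid24$, so $\gamma^+(l)=\gamma(l)$. We check that $\tilde c\ge\gamma(l)$.

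* For $AG_d$, $W_d$ and $W'_d$ one has $d\mid l$ and $\tilde c\ge1-3/d$.
* For $V_h$, either $h$ has an odd divisor $d\ge5$ and $\tilde c>1-3/d$, or $h$ is a power of $2$, so that $16\mid l$ and $\tilde c\ge\frac12$.
* In the last two rows $5\mid l$ and $\tilde c>\frac25$.

Now assume $\tilde c\ge1$. This is enough unless $l\in\{1,2,3,4,6\}$, and it is also enough for $E_n^+(4)$.

For $l\le4$ every $[r]_l$ has positive order at $\infty$. So $E_n(l)$ contains no function with a pole at $\infty$, and hence no nontrivial modular set. For $l\le3$ we have $E_n^+(l)=E_n(l)$: there is at most one generator, and its negative powers have a negative second coefficient.

Finally let $l=6$. A product $f=[1]_6^a[2]_6^b[3]_6^c$ of length $k$ has order $(3b+4c-k)/12$ at $\infty$. So all exponents occurring in the span of $S$ lie in $\frac1{12}\mathbb Z$. For $f\in S$ this span contains $f(-1/z)$, which has order $-k/72$. Hence $6\mid k$, and by (2), $\tilde c$ is a positive even integer. This proves the claim for $E_n^+(6)$.

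If $S\subset E_n(6)$ and $\tilde c=2$, a leading element has length $6$ and order $-\frac1{12}$ at $\infty$. Then $3b+4c=5$, which is impossible with $b,c\ge0$. Therefore $\tilde c\ge4$. □
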